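\documentclass[12pt]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumitem, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\wh}{\mathscr{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\she}{\mathcal{Z}}
\newcommand{\kpz}{\mathcal{H}}
\newcommand{\rhoKPZ}{\rho^{\mathrm{KPZ}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sgn}{sgn}

\title[Aging for stationary KPZ by interpolation]{Aging for the stationary Kardar-Parisi-Zhang equation by interpolation in the temperature}
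\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the aging theorem of Deuschel, Moreno Flores and Orenshtein for the stationary KPZ equation. The original proof rests on a determinantal formula for the one-point distribution and on tail bounds that are uniform in time. We replace both by a monotonicity property: every exponential moment of $t^{-1/3}(\kpz(t,xt^{2/3})+t/24)$ is non-increasing in $t$. This follows from It\^o's formula and one Cameron-Martin shift, applied to two directed polymers at different temperatures that share a Brownian boundary. The same computation shows that the limit is not degenerate. Only standard finite-time facts about the stochastic heat equation are assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A system ages when the time it needs to decorrelate from its present state grows with the time it has already run. For a square integrable process $(Y_t)_{t\ge0}$, this is expressed by the existence of the limit
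\begin{align*}
	\rho(a)=\lim_{s\to\infty}\Corr(Y_s,Y_{as}),\qquad a\ge1,
\end{align*}
with $0<\rho(a)<1$ for $a>1$. Motivated by a question of Dembo and Deuschel \cite{DD} on the parabolic Anderson model, Deuschel, Moreno Flores and Orenshtein \cite{DMO} proved that the Cole-Hopf solution $\kpz$ of the KPZ equation with Brownian initial condition ages, with aging function
\begin{align*}
	\rhoKPZ(a)=\frac{1+a^{2/3}-(a-1)^{2/3}}{2a^{1/3}}.
\end{align*}
Their argument has an easy half and a hard half. Stationarity turns the covariance into a combination of three variances. One must then prove that
\begin{align}\label{eq:goal}
	\lim_{t\to\infty}t^{-2/3}\Var\kpz(t,0)\quad\text{exists and belongs to }(0,\infty).
\end{align}
The value of this limit cancels in the correlation, so it should be possible to prove aging without computing it. We do so here.

\subsection{The KPZ universality class}\label{sec:previous}

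The form of $\rhoKPZ$ was predicted by Ferrari and Spohn \cite{FS} and established for last-passage percolation by Ferrari and Occelli \cite{FO}. For the KPZ equation with narrow-wedge initial condition, two-sided bounds on the correlations were obtained in \cite{CGH}.

In \cite{DMO}, the statement \eqref{eq:goal} is deduced from two deep results. The first is the convergence to the Baik-Rains distribution, which Borodin, Corwin, Ferrari and Vet\H{o} \cite{BCFV} derived from a Fredholm determinant formula, following the replica computation in \cite{IS}. The second is the tail bounds of Corwin and Ghosal \cite{CG}, which give uniform integrability. Convergence in law can also be obtained from convergence to the KPZ fixed point \cite{MQR,QS,Vir}, which again relies on exactly solvable models.

Probabilistic methods give the right order of magnitude. Bal\'azs, Quastel and Sepp\"al\"ainen \cite{BQS} proved that $\Var\kpz(t,0)\asymp t^{2/3}$, and Gu and Komorowski \cite{GK} found a simpler proof. For stationary polymers, short proofs of tail bounds follow from the identity of Rains and Emrah-Janjigian-Sepp\"al\"ainen \cite{Rains,EJS,LS}. Such bounds do not determine the aging function, which depends on the limiting ratios of the variances at different times. To our knowledge, all earlier proofs of \eqref{eq:goal} go through an exact formula.

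\subsection{Summary of results}\label{sec:summary}

We show that the exponential moments of the rescaled height decrease with time, and that they stay above an explicit bound which no constant random variable satisfies. The first property gives convergence in law and uniform integrability together. The second gives a positive limiting variance. This proves \eqref{eq:goal}, and hence the aging theorem, without any of the results quoted in Section \ref{sec:previous}. The facts that we do assume are listed in Section \ref{sec:prelim}, and none of them gives an estimate on $\kpz(t,0)$ that is uniform in time.

By scaling, a change of time is a change of temperature for the continuum directed polymer. We interpolate between two temperatures and find that the derivative is a multiple of the overlap of two polymer endpoints. It therefore has a sign.

Several ingredients have precedents. Proving that a limit exists by means of a Gaussian interpolation whose derivative has a sign is the strategy of Guerra and Toninelli \cite{GT} for spin glasses. Comparing two dynamics with a common invariant measure through the difference of their generators is the approach of Quastel and Sarkar \cite{QS}. Gaussian integration by parts in the Brownian initial condition appears in \cite{Pim,GK,GQ}; see also \cite{GQX}. Among these, the closest to our computation is the proof by Gu and Quastel \cite{GQ} of the invariance of Brownian motion. The cubic exponent in our lower bound is familiar from \cite{Rains,EJS,LS}. The interpolation of Section \ref{sec:polymers} and the monotonicity it yields appear to be new.

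We do not identify the limiting law, and we do not treat the discrete models or the Edwards-Wilkinson class, which are also studied in \cite{DMO}.

\subsection{A warm up}\label{sec:warm-up}

The easy half of the argument is the covariance-to-variance reduction of \cite{DMO}. We include its proof.

\begin{lemma}\label{lem:warm-up}
Let $\{F(t,x):t\ge0,\,x\in\re\}$ be square integrable and set $V(t,x)=\Var F(t,x)$. Suppose that, for some $C,v\in(0,\infty)$ and all $0\le s\le t$ and $x,y\in\re$,
\begin{enumerate}[label=\rm(\roman*)]
	\item $\Var(F(t,y)-F(s,x))=V(t-s,y-x)$,
	\item $\Var(F(t,x)-F(t,0))\le C|x|$,
	\item $t^{-2/3}V(t,0)\to v$ as $t\to\infty$.
\end{enumerate}
Then $\Corr(F(s,x_1),F(as,x_2))\to\rhoKPZ(a)$ as $s\to\infty$, for all $a\ge1$ and $x_1,x_2=o(s^{2/3})$.
\end{lemma}

\begin{proof}
By (ii) and the triangle inequality, $|V(t,x)^{1/2}-V(t,0)^{1/2}|\le(C|x|)^{1/2}$. Together with (iii), this gives $s^{-2/3}V(bs,x)\to vb^{2/3}$ for $b>0$ and $x=o(s^{2/3})$. The same holds for $b=0$, because (i) forces $V(0,0)=0$. By (i),
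\begin{align}\label{eq:CVTV}
	\Corr(F(s,x_1),F(as,x_2))=\frac{V(s,x_1)+V(as,x_2)-V((a-1)s,x_2-x_1)}{2\sqrt{V(s,x_1)V(as,x_2)}},
\end{align}
and the right-hand side tends to $\rhoKPZ(a)$.
\end{proof}

\section{The stationary Kardar-Parisi-Zhang equation}\label{sec:results}

Let $\wh$ be a space-time white noise and let $\cB$ be an independent standard two-sided Brownian motion with $\cB(0)=0$. Let $\she$ be the mild solution of the stochastic heat equation
\begin{align}\label{eq:she}
	\partial_t\she=\tfrac12\partial_x^2\she+\she\wh,\qquad\she(0,x)=e^{\cB(x)},
\end{align}
and put $\kpz=\log\she$. The following is \cite[Theorem 2.4 and Remark 2.5]{DMO}.

\begin{theorem}\label{thm:aging}
For all $a\ge1$ and $x_1,x_2\in\re$,
\begin{align*}
	\lim_{s\to\infty}\Corr(\kpz(s,x_1),\kpz(as,x_2))=\rhoKPZ(a).
\end{align*}
The same holds if $x_1$ and $x_2$ depend on $s$ and are $o(s^{2/3})$.
\end{theorem}

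We derive it from a statement about the rescaled height
\begin{align*}
	\chi_t(x)=t^{-1/3}\Big(\kpz(t,xt^{2/3})+\frac{t}{24}\Big),\qquad t>0.
\end{align*}

\begin{theorem}\label{thm:monotone}
Let $x\in\re$.
\begin{enumerate}[label=\rm(\alph*)]
	\item For every $\lambda\in\re$, the function $t\mapsto\esp[e^{\lambda\chi_t(x)}]$ is finite and non-increasing on $(0,\infty)$.
	\item For all $\lambda>0$ and $t>0$, we have $\esp[e^{\lambda\chi_t(x)}]\ge e^{\lambda^3/6+\lambda^2|x|/2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:limit}
For every $x\in\re$, as $t\to\infty$, $\chi_t(x)$ converges in law and with all its moments to a random variable $\chi(x)$ such that $0<\Var\chi(x)<\infty$.
\end{corollary}

\begin{rk}
End-points of order $s^{2/3}$ are covered as well. By Corollary \ref{cor:limit}, the rescaled variance $s^{-2/3}\Var\kpz(st,s^{2/3}y)$ tends to $V_\infty(t,y)=t^{2/3}\Var\chi(yt^{-2/3})$ for all $t>0$ and $y\in\re$. Hence, for $a>1$, the correlation of $\kpz(s,s^{2/3}y_1)$ and $\kpz(as,s^{2/3}y_2)$ converges to the right-hand side of \eqref{eq:CVTV} evaluated with $V=V_\infty$, $s=1$ and $x_i=y_i$.
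\end{rk}

\begin{rk}
Aging for the stationary KPZ fixed point $\mathbf H$ \cite[Theorem 2.2]{DMO} does not involve a limit of variances. This field is space-time stationary, has Brownian spatial increments and is exactly scale invariant \cite{MQR}. Lemma \ref{lem:warm-up} therefore applies, because $\mathbf H(1,0)$ has the Baik-Rains distribution, whose variance is finite and positive. By \cite{BCFV}, $\chi(0)$ is a multiple of $\mathbf H(1,0)$ in law. We make no use of this identification.
\end{rk}

\section{Open problems}\label{sec:open}

\subsection{The limiting law}
Proposition \ref{prop:derivatives} below is an exact identity at every temperature. Can the Baik-Rains distribution be characterized from it, without a determinantal formula?

\subsection{Non-stationary models}
Our computation depends on the Brownian boundary through the Cameron-Martin theorem. It would be interesting to find a monotone quantity for the flat or the narrow-wedge initial condition.

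\section{Proofs for the stochastic heat equation}\label{sec:she}

\subsection{Some preliminaries}\label{sec:prelim}

Let $p_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. Let $\cG(t,x|s,y)$ be the Green's function of \eqref{eq:she}, that is, the solution started from $\delta_y$ at time $s$, and write $G(t,y)=\cG(t,y|0,0)$. We use the following standard facts.

\begin{enumerate}[label=\rm(F\arabic*), itemsep=1ex]
	\item\label{F1} For $0\le s<t$, we have $\she(t,x)=\int\cG(t,x|s,y)\she(s,y)\,dy$, and $\cG(t,\cdot|s,\cdot)$ depends only on the noise between times $s$ and $t$. The law of $\cG$ is invariant under space-time translations and spatial reflection, and $\cG(t,x|0,\cdot)\eqlaw\cG(t,\cdot|0,x)$ as processes. See \cite[Section 2 and Appendix A]{AJRS}.

	\item\label{F2} We have $G(t,y)=p_t(y)g(t,y)$, where $g$ is almost surely continuous and strictly positive on $[0,\infty)\times\re$, $g(0,\cdot)=1$, and
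	\begin{align*}
		\sup_{t\le T,\,y\in\re}\esp[g(t,y)^k]<\infty\qquad\text{for all }T<\infty\text{ and }k\in\re.
	\end{align*}
	See \cite[Theorem 2.2 and Lemma 3.2]{AJRS}; the negative moments come from \cite{MF}.

	\item\label{F3} For each $t\ge0$, the process $\kpz(t,\cdot)-\kpz(t,0)$ is a standard two-sided Brownian motion \cite{BG}; see also \cite{GQ}.
\end{enumerate}

\subsection{Space-time stationarity}

\begin{lemma}\label{lem:stationarity}
For $0\le s\le t$ and $x,y\in\re$, we have $\kpz(t,y)-\kpz(s,x)\eqlaw\kpz(t-s,y-x)$.
\end{lemma}

\begin{proof}
For $s=t$, this is \ref{F3}. For $s<t$, \ref{F1} gives
\begin{align*}
	e^{\kpz(t,y)-\kpz(s,x)}=\int\cG(t,y|s,x+u)\,e^{\kpz(s,x+u)-\kpz(s,x)}\,du.
\end{align*}
As a process in $u$, the exponent on the right is a two-sided Brownian motion by \ref{F3}. The kernel is independent of it and has the law of $\cG(t-s,y-x|0,\cdot)$.
\end{proof}

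\subsection{Proof of Theorem \ref{thm:aging}}

In this subsection we assume Theorem \ref{thm:monotone}, which is proved in Section \ref{sec:polymers}.

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By Theorem \ref{thm:monotone}(a), $\phi(\lambda)=\lim_{t\to\infty}\esp[e^{\lambda\chi_t(x)}]$ exists for every $\lambda\in\re$, and $\sup_{t\ge1}\esp[e^{k|\chi_t(x)|}]<\infty$ for every $k$. The family $(\chi_t(x))_{t\ge1}$ is thus tight, and its powers and exponentials are uniformly integrable. Every subsequential limit has the finite moment generating function $\phi$, which determines its law. So $\chi_t(x)$ converges, with all its moments, to some $\chi(x)$. If $\chi(x)$ were a constant $c$, then Theorem \ref{thm:monotone}(b) would give $\lambda c\ge\lambda^3/6$ for all $\lambda>0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aging}]
We apply Lemma \ref{lem:warm-up} to $\kpz$, which is square integrable by Theorem \ref{thm:monotone}(a). Condition (i) follows from Lemma \ref{lem:stationarity}, and condition (ii) from \ref{F3}. Condition (iii) follows from Corollary \ref{cor:limit}, since $t^{-2/3}\Var\kpz(t,0)=\Var\chi_t(0)$.
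\end{proof}

\section{Proofs for directed polymers}\label{sec:polymers}

Throughout this section, we fix $x,\lambda\in\re$ and two inverse temperatures $\beta,\gamma>0$. Integrals without limits are over the spatial variable in $\re$.

\subsection{The interpolation and the proof of Theorem \ref{thm:monotone}}\label{sec:interpolation}

Let $\tilde G$ be a copy of $G$ and let $B$ be a standard two-sided Brownian motion, with $G$, $\tilde G$ and $B$ independent. For $r,s>0$, set
\begin{align*}
	Z_r(y)=\beta^2G\big(\beta^3r,\beta^2(y-x)\big),\qquad\tilde Z_s(y)=\gamma^2\tilde G(\gamma^3s,\gamma^2y).
\end{align*}
By the scaling of white noise, $Z$ is the mild solution of
\begin{align}\label{eq:she-beta}
	\partial_rZ=\frac1{2\beta}Z''+\sqrt\beta\,Z\,W,\qquad Z_0=\delta_x,
\end{align}
for a space-time white noise $W$. Likewise, $\tilde Z$ solves this equation with $\gamma$ in place of $\beta$, an independent noise and initial condition $\delta_0$. We attach the two polymers to $B$ with opposite signs:
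\begin{align*}
	N_r=\int e^{\beta B}Z_r,\qquad M_s=\int e^{-\gamma B}\tilde Z_s,\qquad N_0=e^{\beta B(x)},\qquad M_0=1.
\end{align*}
For $r,s\ge0$, we define
\begin{align*}
	Y(r,s)=\frac1\beta\log N_r+\frac1\gamma\log M_s+\frac{\beta^2r+\gamma^2s}{24},\qquad m(r,s)=\esp\big[e^{\lambda Y(r,s)}\big].
\end{align*}

\begin{lemma}\label{lem:endpoints}
The function $m$ is finite and continuous on $[0,\infty)^2$. Moreover,
\begin{align*}
	Y(1,0)\eqlaw\chi_{\beta^3}(x),\qquad Y(0,1)\eqlaw\chi_{\gamma^3}(x),\qquad Y(0,0)=B(x).
\end{align*}
\end{lemma}

\begin{proof}
For all $r\ge0$, a change of variables gives
\begin{align*}
	N_r=\int e^{\beta B(x+u\sqrt{r/\beta})}\,g\big(\beta^3r,u\sqrt{\beta^3r}\big)\,p_1(u)\,du.
\end{align*}
By Jensen's inequality and \ref{F2}, all positive and negative moments of $N_r$ are bounded for bounded $r$. For each $u$, the integrand is almost surely continuous in $r$ and locally bounded in $L^2(\p)$. By dominated convergence in $u$, the map $r\mapsto N_r$ is therefore continuous in $L^1(\p)$. The same holds for $M_s$, so $m$ is finite and continuous.

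Next,
\begin{align*}
	N_1=\int e^{\beta B(y/\beta^2)}G(\beta^3,y-\beta^2x)\,dy\eqlaw\she(\beta^3,\beta^2x)
\end{align*}
by Brownian scaling and \ref{F1}. This identifies $Y(1,0)$. Finally,
\begin{align*}
	Y(0,1)=\frac1\gamma\log\int e^{\gamma(B(x)-B(x-y))}\tilde Z_1(x-y)\,dy+\frac{\gamma^2}{24}.
\end{align*}
Here $B(x)-B(x-\cdot)$ is a two-sided Brownian motion and $\tilde Z_1(x-\cdot)\eqlaw\tilde Z_1(\cdot-x)$. Hence $Y(0,1)$ has the law of $Y(1,0)$ with $\beta$ replaced by $\gamma$.
\end{proof}

To express the derivatives of $m$, we need some notation. Given two probability densities $\mu,\nu\in L^2(\re)$, let
\begin{align*}
	\sigma(y)=\int\sgn(u-y)\mu(u)\,du,\qquad\tau(y)=\int\sgn(u-y)\nu(u)\,du.
\end{align*}
These functions decrease from $1$ to $-1$, with $\sigma'=-2\mu$ and $\tau'=-2\nu$. We define three non-negative numbers
\begin{align*}
	O=\int\mu\nu,\qquad I=\int(1-\tau^2)\mu,\qquad J=\int(1-\sigma^2)\nu,
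\end{align*}
and we set
\begin{align}\label{eq:R}
	R=\frac{\lambda^3}6+\frac{\lambda^2}8\big((\gamma-\lambda)I+(\beta-\lambda)J\big).
\end{align}
Note that the overlap $O$ and the quantity $R$ are unchanged when $(\beta,\mu)$ and $(\gamma,\nu)$ are exchanged.

\begin{proposition}\label{prop:derivatives}
The function $m$ is $C^1$ on $(0,\infty)^2$, and
\begin{align*}
	\partial_rm=\esp\Big[e^{\lambda Y}\Big(\frac{\lambda^2}{2\beta}\,O+R\Big)\Big],\qquad
	\partial_sm=\esp\Big[e^{\lambda Y}\Big(\frac{\lambda^2}{2\gamma}\,O+R\Big)\Big],
\end{align*}
where $O$ and $R$ are computed from the endpoint densities $\mu=e^{\beta B}Z_r/N_r$ and $\nu=e^{-\gamma B}\tilde Z_s/M_s$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:monotone} assuming Proposition \ref{prop:derivatives}]
(a) Finiteness is part of Lemma \ref{lem:endpoints}. Let $0<t_1<t_2$, and take $\beta=t_1^{1/3}$ and $\gamma=t_2^{1/3}$. For $0<r<1$, the terms containing $R$ cancel in
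\begin{align*}
	\frac d{dr}\,m(r,1-r)=\frac{\lambda^2}2\Big(\frac1\beta-\frac1\gamma\Big)\esp\big[e^{\lambda Y}O\big]\ge0.
\end{align*}
By Lemma \ref{lem:endpoints}, it follows that
\begin{align*}
	\esp[e^{\lambda\chi_{t_2}(x)}]=m(0,1)\le m(1,0)=\esp[e^{\lambda\chi_{t_1}(x)}].
\end{align*}

(b) By (a), we may assume that $t\ge\lambda^3$. Take $\beta=\gamma=t^{1/3}\ge\lambda$. Then $R\ge\lambda^3/6$, so that $\partial_rm\ge\frac{\lambda^3}6m$ on $(0,\infty)^2$. Integrating in $r$ and letting $s\downarrow0$, we get
\begin{equation*}
	\esp[e^{\lambda\chi_t(x)}]=m(1,0)\ge e^{\lambda^3/6}m(0,0)=e^{\lambda^3/6+\lambda^2|x|/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{A Gaussian identity}\label{sec:gaussian}

The next lemma computes the contribution of the Laplacian in \eqref{eq:she-beta}. The only source of randomness in it is $B$.

\begin{lemma}\label{lem:gaussian}
Let $z\in C^2(\re)$ and $w\in C(\re)$ be deterministic and strictly positive. Assume that $z,z',z'',w\in L^2(e^{c|y|}dy)$ for every $c>0$. Put
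\begin{align*}
	N=\int e^{\beta B}z,\quad M=\int e^{-\gamma B}w,\quad\mu=\frac{e^{\beta B}z}N,\quad\nu=\frac{e^{-\gamma B}w}M,\quad\Gamma=N^{\lambda/\beta}M^{\lambda/\gamma}.
\end{align*}
Then
\begin{align}\label{eq:gaussian}
	\frac\lambda{2\beta^2}\,\esp\Big[\frac\Gamma N\int e^{\beta B}z''\Big]
	=\esp\Big[\Gamma\Big(\frac{\lambda(\beta-\lambda)}{2\beta}\int\mu^2-\frac{\lambda\beta^2}{24}+\frac{\lambda^2}{2\beta}\,O+R\Big)\Big].
\end{align}
\end{lemma}

\begin{proof}
By Jensen's inequality, $N$ and $M$ have finite moments of all positive and negative orders. Let $K=\Gamma/N$ and $\psi(y)=\esp[e^{\beta B(y)}K]$. The left-hand side of \eqref{eq:gaussian} equals $\frac\lambda{2\beta^2}\int\psi z''$. We will move both derivatives onto $\psi$.

\smallskip
\emph{The shift.} The covariance of $B(y)$ and $B(u)$ is $\frac12(|y|+|u|-|u-y|)$. By the Cameron-Martin theorem,
\begin{align*}
	\esp[e^{\beta B(y)}F(B)]=e^{\beta^2|y|/2}\,\esp\big[F\big(B+\tfrac\beta2|y|+\theta_y\big)\big],\qquad\theta_y(u):=\frac\beta2\big(|u|-|u-y|\big).
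\end{align*}
If the functional $F$ satisfies $F(B+c)=e^{-\beta c}F(B)$ for all constants $c$, this reduces to
\begin{align}\label{eq:CM}
	\esp[e^{\beta B(y)}F(B)]=\esp[F(B+\theta_y)].
\end{align}
The functional $K$ has this property, because $\Gamma$ is unchanged when a constant is added to $B$. The functions $\mu,\nu,\sigma,\tau$ are unchanged as well.

We write $\hat N(y)$, $\hat M(y)$, $\hat K(y)$ for the values of $N$, $M$, $K$ when $B$ is replaced by $B+\theta_y$. Similarly, $\hat\mu(y)$, $\hat\nu(y)$, $\hat\sigma(y)$, $\hat\tau(y)$ are the values of $\mu(y)$, $\nu(y)$, $\sigma(y)$, $\tau(y)$ after this replacement. By \eqref{eq:CM}, $\psi(y)=\esp[\hat K(y)]$.

\smallskip
\emph{Two derivatives.} Since $\partial_y\theta_y(u)=\frac\beta2\sgn(u-y)$, direct differentiation in $y$ gives
\begin{align*}
	(\log\hat N)'&=\frac{\beta^2}2\hat\sigma,&\hat\sigma'&=-2\hat\mu+\frac{\beta^2}2(1-\hat\sigma^2),\\
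	(\log\hat M)'&=-\frac{\beta\gamma}2\hat\tau,&\hat\tau'&=-2\hat\nu-\frac{\beta\gamma}2(1-\hat\tau^2).
\end{align*}
Hence $(\log\hat K)'=\frac\beta2\big((\lambda-\beta)\hat\sigma-\lambda\hat\tau\big)$, and $\hat K''=\hat K\hat Q$, where
\begin{align*}
	Q&=\beta(\beta-\lambda)\mu+\beta\lambda\nu+\frac{\beta^2}4S,\\
	S&=\big((\lambda-\beta)\sigma-\lambda\tau\big)^2+\beta(\lambda-\beta)(1-\sigma^2)+\lambda\gamma(1-\tau^2).
\end{align*}
As $|\theta_y|\le\beta|y|/2$ and $|\hat\sigma|,|\hat\tau|\le1$, there is a deterministic constant $C$ such that
\begin{align*}
	\hat K(y)+|\hat K'(y)|\le Ce^{C|y|}K,\qquad|\hat K''(y)|\le Ce^{C|y|}K\big(1+\mu(y)+\nu(y)\big).
\end{align*}
We may therefore differentiate twice under the expectation, and $\psi$ is $C^2$. Applying \eqref{eq:CM} to $F=KQ(y)$, we find that
\begin{align*}
	\psi''(y)=\esp[e^{\beta B(y)}KQ(y)].
\end{align*}
The same bounds show that $\psi$, $\psi'$ and $\psi''/(1+z+w)$ grow at most exponentially. By the assumptions on $z$ and $w$, we can integrate by parts twice:
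\begin{align}\label{eq:ibp}
	\int\psi z''=\int\psi''z=\esp\Big[\Gamma\int\mu Q\Big].
\end{align}

\smallskip
\emph{The integral of $S$.} From $\sigma'=-2\mu$ and $\tau'=-2\nu$, we get
\begin{align*}
	\int\mu\sigma^2=\frac13,\qquad\int\mu\tau^2=1-I,\qquad\int\mu\sigma\tau=\frac14\int(1-\sigma^2)'\,\tau=\frac J2.
\end{align*}
Consequently,
\begin{align*}
	\int\mu S&=\frac{(\lambda-\beta)^2}3-\lambda(\lambda-\beta)J+\lambda^2(1-I)+\frac23\beta(\lambda-\beta)+\lambda\gamma I\\
	&=\frac{4\lambda^2-\beta^2}3+\lambda\big((\gamma-\lambda)I+(\beta-\lambda)J\big).
\end{align*}
By \eqref{eq:R}, this means that $\frac\lambda8\int\mu S=R-\frac{\lambda\beta^2}{24}$. Multiplying \eqref{eq:ibp} by $\lambda/(2\beta^2)$ now yields \eqref{eq:gaussian}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:derivatives}}\label{sec:ito}

Let $r$ and $s$ range over a compact subinterval of $(0,\infty)$. For $0<\eps\le1$, let $\varphi_\eps$ be a smooth even probability density supported in $[-\eps,\eps]$. Set
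\begin{align*}
	Z_r^\eps=\varphi_\eps*Z_r,\qquad f_\eps=\varphi_\eps*e^{\beta B},\qquad N_r^\eps=\int e^{\beta B}Z_r^\eps=\int f_\eps Z_r.
\end{align*}
We define $Y^\eps$, $O^\eps$ and $R^\eps$ by using $Z^\eps_r$ in place of $Z_r$.

\smallskip
\emph{Moment bounds.} Let $F$ be any of the functions $e^{\beta B}Z_r$, $e^{\beta B}Z_r^\eps$, $f_\eps Z_r$ and $e^{-\gamma B}\tilde Z_s$. By \ref{F2}, independence and Jensen's inequality for the convolution, for each $k\ge1$,
\begin{align}\label{eq:moments}
	\|F(y)\|_{L^k(\p)}\le C_ke^{-|y|}\quad(y\in\re),\qquad\|1/F(y)\|_{L^k(\p)}\le C_k\quad(0\le y\le1),
\end{align}
uniformly in $\eps$, $r$ and $s$. By the inequalities of Minkowski and Jensen, $\int F$, $\int F^2$ and $(\int F)^{-1}$ then have uniformly bounded moments of all orders. For fixed $\eps$, the moments of $\tilde Z_s(y)$, of $Z^\eps_r(y)$ and of the first two derivatives of $Z^\eps_r(y)$ have Gaussian decay in $y$. In particular, $z=Z_r^\eps$ and $w=\tilde Z_s$ almost surely satisfy the assumptions of Lemma \ref{lem:gaussian}.

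\smallskip
\emph{It\^o's formula.} Fix $s$ and condition on $B$ and $\tilde Z$. The function $f_\eps$ is smooth, and it and its derivatives grow at most exponentially. Since the moments of $Z_r$ have Gaussian decay, we may test \eqref{eq:she-beta} against $f_\eps$, using the stochastic Fubini theorem \cite{Walsh}. This gives
\begin{align*}
	dN_r^\eps=\frac1{2\beta}\Big(\int e^{\beta B}(Z_r^\eps)''\Big)dr+\sqrt\beta\int f_\eps(y)Z_r(y)\,W(dr\,dy).
\end{align*}
By It\^o's formula, the drift of $r\mapsto e^{\lambda Y^\eps}$ is
\begin{align*}
	e^{\lambda Y^\eps}\bigg(\frac{\lambda\beta^2}{24}+\frac\lambda{2\beta^2N_r^\eps}\int e^{\beta B}(Z_r^\eps)''+\frac{\lambda(\lambda-\beta)}{2\beta(N_r^\eps)^2}\int(f_\eps Z_r)^2\bigg).
\end{align*}
By the moment bounds, the drift is integrable and the local martingale part is square integrable. We take expectations and apply Lemma \ref{lem:gaussian} to the middle term, conditionally on $Z$ and $\tilde Z$. The terms $\pm\lambda\beta^2/24$ cancel, and for $r_1<r_2$ we obtain
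\begin{align}\label{eq:eps}
	\esp[e^{\lambda Y^\eps(r_2,s)}]-\esp[e^{\lambda Y^\eps(r_1,s)}]
	=\int_{r_1}^{r_2}\esp\Big[e^{\lambda Y^\eps}\Big(\frac{\lambda^2}{2\beta}\,O^\eps+R^\eps+D^\eps\Big)\Big]dr,
\end{align}
where
\begin{align*}
	D^\eps=\frac{\lambda(\lambda-\beta)}{2\beta(N_r^\eps)^2}\Big(\int(f_\eps Z_r)^2-\int(e^{\beta B}Z_r^\eps)^2\Big).
\end{align*}

\smallskip
\emph{Removing the mollification.} As $\eps\to0$, both $f_\eps Z_r$ and $e^{\beta B}Z_r^\eps$ converge pointwise to $e^{\beta B}Z_r$, because $B$ and $Z_r$ are continuous. By \eqref{eq:moments}, they also converge in $L^1(\re)\cap L^2(\re)$, in probability. The quantities $O$, $I$ and $J$ are continuous functions of $\mu$ and $\nu$ in this norm. Hence $D^\eps\to0$ and $(Y^\eps,O^\eps,R^\eps)\to(Y,O,R)$ in probability.

Since $O\le\|\mu\|_2\|\nu\|_2$ and $0\le I,J\le1$, all the random variables under the expectations in \eqref{eq:eps} are bounded in $L^2(\p)$, uniformly in $\eps$, $r$ and $s$. We can thus pass to the limit and get
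\begin{align*}
	m(r_2,s)-m(r_1,s)=\int_{r_1}^{r_2}\esp\Big[e^{\lambda Y}\Big(\frac{\lambda^2}{2\beta}\,O+R\Big)\Big]dr.
\end{align*}
The same limiting argument, with the continuity of $Z_r(y)$ in $r$ and of $\tilde Z_s(y)$ in $s$, shows that the integrand is continuous in $(r,s)$. This proves the formula for $\partial_rm$.

The starting points of the two polymers played no role. We may therefore exchange $(\beta,Z,B,r)$ with $(\gamma,\tilde Z,-B,s)$. This exchange preserves $Y$, $O$ and $R$, and gives the formula for $\partial_sm$. \qed

\appendix

\section{The heuristics behind the interpolation}

This appendix is informal and is not used in the proofs. Up to a constant drift, the height $h=\beta^{-1}\log Z$ associated with \eqref{eq:she-beta} solves
\begin{align*}
	\partial_rh=\frac12(\partial_yh)^2+\frac1{2\beta}\partial_y^2h+\beta^{-1/2}W.
\end{align*}
The non-linear term does not depend on $\beta$. The other two terms form an Edwards-Wilkinson dynamics run at speed $1/\beta$, and Brownian motion is invariant for every $\beta$.

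Start from a Brownian profile, run the equation with parameter $\gamma$ for a time $s$, and then with parameter $\beta$ for a time $r$. Let $B$ be the profile at the switching time. The final height at $x$ is distributed as $\beta^{-1}\log N_r$. Running time backwards from $B$, the initial height at $0$ is distributed as $-\gamma^{-1}\log M_s$. Thus $Y(r,s)$ represents the centered height difference across the whole evolution.

Moving the switching time only changes the amount of Edwards-Wilkinson dynamics inserted at that moment. This is why the contribution $R$ of the non-linearity cancels. Both end heights are increasing functions of $B$, with functional derivatives $\mu$ and $\nu$. Partially resampling the profile between the two halves weakens the positive dependence of these heights, at a rate proportional to $\int\mu\nu$, and so spreads out their difference.

\begin{thebibliography}{BCFV}

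\bibitem[AJRS]{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, \emph{The Green's function of the parabolic Anderson model and the continuum directed polymer}, arXiv:2208.11255.

\bibitem[BQS]{BQS} M. Bal\'azs, J. Quastel and T. Sepp\"al\"ainen, \emph{Fluctuation exponent of the KPZ/stochastic Burgers equation}, J. Amer. Math. Soc. 24 (2011).

\bibitem[BG]{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997).

\bibitem[BCFV]{BCFV} A. Borodin, I. Corwin, P. L. Ferrari and B. Vet\H{o}, \emph{Height fluctuations for the stationary KPZ equation}, Math. Phys. Anal. Geom. 18 (2015).

\bibitem[CG]{CG} I. Corwin and P. Ghosal, \emph{KPZ equation tails for general initial data}, arXiv:1810.07129.

\bibitem[CGH]{CGH} I. Corwin, P. Ghosal and A. Hammond, \emph{KPZ equation correlations in time}, arXiv:1907.09317.

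\bibitem[DD]{DD} A. Dembo and J.-D. Deuschel, \emph{Aging for interacting diffusion processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007).

\bibitem[DMO]{DMO} J.-D. Deuschel, G. R. Moreno Flores and T. Orenshtein, \emph{Aging for the stationary Kardar-Parisi-Zhang equation and related models}, arXiv:2006.10485.

\bibitem[EJS]{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, \emph{Right-tail moderate deviations in the exponential last-passage percolation}, arXiv:2004.04285.

\bibitem[FO]{FO} P. L. Ferrari and A. Occelli, \emph{Time-time covariance for last passage percolation with generic initial profile}, arXiv:1807.02982.

\bibitem[FS]{FS} P. L. Ferrari and H. Spohn, \emph{On time correlations for KPZ growth in one dimension}, arXiv:1602.00486.

\bibitem[GK]{GK} Y. Gu and T. Komorowski, \emph{Another look at the Bal\'azs-Quastel-Sepp\"al\"ainen theorem}, arXiv:2203.03733.

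\bibitem[GQ]{GQ} Y. Gu and J. Quastel, \emph{Integration by parts and invariant measure for KPZ}, arXiv:2409.08465.

\bibitem[GQX]{GQX} Y. Gu, J. Quastel and T. Xian, \emph{Height function covariance and point-to-line coalescence in the directed landscape}, arXiv:2611.33444.

\bibitem[GT]{GT} F. Guerra and F. L. Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. 230 (2002).

\bibitem[IS]{IS} T. Imamura and T. Sasamoto, \emph{Stationary correlations for the 1D KPZ equation}, arXiv:1210.4278.

\bibitem[LS]{LS} B. Landon and P. Sosoe, \emph{Upper tail bounds for stationary KPZ models}, arXiv:2208.01507.

\bibitem[MQR]{MQR} K. Matetski, J. Quastel and D. Remenik, \emph{The KPZ fixed point}, Acta Math. 227 (2021).

\bibitem[MF]{MF} G. R. Moreno Flores, \emph{On the (strict) positivity of solutions of the stochastic heat equation}, Ann. Probab. 42 (2014).

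\bibitem[P]{Pim} L. P. R. Pimentel, \emph{Integration by parts and the KPZ two-point function}, Ann. Probab. 50 (2022).

\bibitem[QS]{QS} J. Quastel and S. Sarkar, \emph{Convergence of exclusion processes and the KPZ equation to the KPZ fixed point}, J. Amer. Math. Soc. 36 (2023).

\bibitem[R]{Rains} E. M. Rains, \emph{A mean identity for longest increasing subsequence problems}, arXiv:math/0004082.

\bibitem[V]{Vir} B. Vir\'ag, \emph{The heat and the landscape I}, arXiv:2008.07241.

\bibitem[W]{Walsh} J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986.

\end{thebibliography}

\end{document}
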